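\documentclass[12pt]{article}

\usepackage{fullpage}
\usepackage{amsthm,amsmath,amsfonts,amssymb}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\KK}{\mathbb{K}}
\newcommand{\neutral}{\mathbf{e}}
\newcommand{\sCo}{\mathcal{C}_0}
\DeclareMathOperator{\Cvx}{Cvx}

\begin{document}

\title{A short convergence proof for continued fractions\\
  of convex sets and convex functions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
  Continued fractions can be formed in an ordered semigroup, with an
  order reversing involution in place of the reciprocal. Molchanov's
  convergence theorem for such fractions is derived here from one
  elementary inequality, iterated along the fraction. Three of its
  hypotheses turn out to be unnecessary: it is enough that the terms
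  dominate a fixed positive multiple of a self-polar element. The
  argument is applied to closed convex sets, bounded or not, and to
  convex functions with the Legendre--Fenchel transform.
\end{abstract}

\section{Introduction}
\label{sec:intro}

Order reversing involutions play in convexity much the same part as
the reciprocal does in arithmetic. The basic ones are the polarity of
convex sets and, for non-negative convex functions, the
Legendre--Fenchel transform and the A-transform; they are
characterised in \cite{boer:sch08,art:mil09,art:mil11}. Several
constructions suggested by this analogy are discussed in
\cite{mil:rot18}.

Molchanov \cite{mol} used such an involution $x\mapsto x^*$ on an
ordered semigroup to define continued fractions
$[x_1,\dots,x_n]=(x_1+[x_2,\dots,x_n])^*$. Their convergence is
measured in a metric built from an element $h=h^*$; for convex sets,
$h$ is the unit ball and the metric is that of Hausdorff. His main
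theorem \cite[Th.~3.3]{mol} asserts that, if the metric is complete,
the fraction converges under four conditions. These are the lower
bound
\begin{equation}
  \label{eq:block}
  x_n+[x_{n+1},\dots,x_{n+2k}]\geq ah\,,\qquad n\geq1\,,
\end{equation}
with $a$ above a threshold that is at least one, a similar upper
bound, a Lipschitz condition on the involution, and a boundedness
condition on the tails. A chain of corollaries and a geometric proof
of the Lipschitz condition then lead to \cite[Th.~4.1]{mol}, which
treats a constant set-valued term that contains a large enough ball or
lies between two suitable balls.

The simplest approach to the set-valued case known to us is that of
Molchanov and Reitzner \cite[Th.~3.3]{mol:reit}, who show that any
compact convex term with the origin in its interior gives a convergent
fraction. They introduce the Thompson metric \cite{thom63}, compare it
with the Hausdorff metric, prove that order intervals are complete in
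it, establish a contraction estimate by means of support functions,
and apply the Banach fixed point theorem on an invariant interval. For
general semigroups we know of no proof other than the original one.

This paper replaces both routes by an induction of a few lines. If two
fractions share their first $n$ terms, then each of them dominates
$1-p_n$ times the other. This is vacuous for $p_0=1$, and every further
common term divides $p_n$ by $1+r^2$, provided that all terms dominate
$rh$. The induction step uses only the distributive laws and one
application of the involution. There is no need for a Lipschitz
estimate, a second metric, an initial bound on the distance, support
functions or a fixed point theorem. The main theorem of \cite{mol}
follows because \eqref{eq:block} with $a>1$ forces
$x_n\geq(a-a^{-1})h$; its other three conditions are never used.

The idea of comparing elements by ratios is due to others. That
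translations contract the Thompson metric is well known, see
\cite{liv:woj94,lee:lim08} for the matrix case, and for convex bodies
our Lemma~\ref{lem:step} amounts to \cite[Eq.~(3.4)]{mol:reit} with
the Thompson distance $t$ replaced by $p=1-e^{-t}$. What we add is
that in this variable the estimate is linear, holds in every semigroup
of \cite{mol} and starts from a trivial case, so that it is by itself
a proof of convergence. The reduction of \eqref{eq:block} to a bound
on the terms relies on the cancellation argument of R{\aa}dstr\"om
\cite{rad52}.

Section~\ref{sec:semigroups} fixes the setting, and the main theorem
is proved in Section~\ref{sec:convergence}. The results for convex
sets are read off in Section~\ref{sec:sets}.
Section~\ref{sec:functions} deals with the Legendre--Fenchel
transform, for which the terms are taken two at a time. No result of
\cite{mol} or \cite{mol:reit} is used in the proofs.

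\section{Continued fractions in ordered semigroups}
\label{sec:semigroups}

We work under the standing assumptions of \cite[Sec.~2]{mol}. Thus,
$\KK$ is a \emph{partially ordered abelian semigroup} whose neutral
element $\neutral$ is its least element, and $x\leq y$ implies
$x+z\leq y+z$. It carries an \emph{order reversing involution}
$x\mapsto x^*$ and a \emph{scaling}, that is, an order preserving
action of the multiplicative group $(0,\infty)$, such that
\begin{gather}
  \label{eq:distr}
  a(x+y)=ax+ay\,,\qquad (a+b)x=ax+bx\,,\\
  \label{eq:homog}
  (ax)^*=a^{-1}x^*\,.
\end{gather}
We put $0x=\neutral$. By \eqref{eq:homog}, for $a>0$,
\begin{equation}
  \label{eq:flip}
  ax\leq y\quad\Longrightarrow\quad ay^*\leq x^*\,.
\end{equation}

An element $h=h^*$ is fixed, and it is assumed that
\begin{equation}
  \label{eq:closed}
  x\leq y+th\ \text{ for all } t>0\quad\Longrightarrow\quad x\leq y\,.
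\end{equation}
Then
\begin{displaymath}
  \rho_h(x,y)=\inf\{t\geq0:\; x\leq y+th,\ y\leq x+th\}
\end{displaymath}
is a metric on the set $\KK_h$ of elements dominated by a multiple of
$h$. By \eqref{eq:closed}, each of the inequalities $y_n\leq y$ and
$y\leq y_n$ is preserved when $y_n$ tends to a limit in $\rho_h$.

Write $T_xu=(x+u)^*$ and note that $T_x$ reverses the order. The
\emph{approximants} of the continued fraction with terms
$x_1,x_2,\ldots\in\KK$ are
\begin{displaymath}
  z_n=[x_1,\dots,x_n]=T_{x_1}\cdots T_{x_n}\neutral\,,\qquad n\geq0\,,
\end{displaymath}
so that an empty bracket stands for $\neutral$. The fraction
\emph{converges} if $z_n$ has a limit in $\rho_h$. Since
$x_1\leq x_1+u$ for every $u$, we have $z_n\leq x_1^*$. In particular,
\begin{equation}
  \label{eq:first}
  x_1\geq rh\quad\Longrightarrow\quad
  [x_1,\dots,x_n]\leq r^{-1}h\,,\qquad n\geq0\,.
\end{equation}

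The next lemma is needed only to identify the limit when the terms are
constant. Its proof does not involve \eqref{eq:homog}.

\begin{lemma}
  \label{lem:equation}
  If the continued fraction with constant term $x$ converges to $z$,
  then $z$ is the only solution of $z^*=z+x$ in $\KK$.
\end{lemma}
\begin{proof}
  Let $T=T_x$. Applying the order preserving map $T^{2n}$ to
  $z_0\leq z_j\leq z_1$ and letting $j\to\infty$ gives
  $z_{2n}\leq z\leq z_{2n+1}$. Hence $z_{2n+2}\leq Tz\leq z_{2n+1}$ for
  all $n$, and so $Tz=z$. If also $Ty=y$, then $z_0\leq y\leq z_1$,
  whence $z_{2n}\leq y\leq z_{2n+1}$ for all $n$ and $y=z$.
\end{proof}

\section{Proof of convergence}
\label{sec:convergence}

Everything rests on the following inequality.

\begin{lemma}
  \label{lem:step}
  Let $0<p\leq1$, $\gamma>0$ and $p'=p/(1+\gamma)$. If $(1-p)u\leq v$
  and $\gamma u\leq x$, then $(1-p')(x+u)\leq x+v$.
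\end{lemma}
\begin{proof}
  Since $1-p'=p'\gamma+(1-p)$, the laws \eqref{eq:distr} give
  \begin{displaymath}
    (1-p')(x+u)=(1-p')x+p'\gamma u+(1-p)u\leq(1-p')x+p'x+v=x+v\,.
    \qedhere
  \end{displaymath}
\end{proof}

\begin{theorem}
  \label{thr:lower}
  Let $x_n\geq r_nh$ with $r_n>0$ for all $n\geq1$, and put
  $p_n=\prod_{i=1}^n(1+r_ir_{i+1})^{-1}$. Then
  \begin{displaymath}
    \rho_h(z_l,z_m)\leq p_n/r_1\,,\qquad l,m\geq n\,.
  \end{displaymath}
  If $(\KK_h,\rho_h)$ is complete and $\sum r_nr_{n+1}=\infty$, for
  instance, if all $r_n$ are equal, then the continued fraction
  converges to an element of $\KK_h$.
\end{theorem}
\begin{proof}
  We show by induction on $n$, for all sequences of terms at once, that
  \begin{equation}
    \label{eq:claim}
    (1-p_n)z_l\leq z_m\,,\qquad l,m\geq n\,.
  \end{equation}
  For $n=0$ this reads $\neutral\leq z_m$. For $n\geq1$, put
  $u=[x_2,\dots,x_m]$, $v=[x_2,\dots,x_l]$ and $\gamma=r_1r_2$. The
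  induction hypothesis for $x_2,x_3,\dots$ gives $(1-p)u\leq v$ with
  $p=(1+\gamma)p_n$, while $\gamma u\leq r_1h\leq x_1$ by
  \eqref{eq:first}. By Lemma~\ref{lem:step},
  $(1-p_n)(x_1+u)\leq x_1+v$, and \eqref{eq:flip} turns this into
  \eqref{eq:claim}.

  Adding $p_nz_l\leq p_nr_1^{-1}h$ to \eqref{eq:claim} gives
  $z_l\leq z_m+p_nr_1^{-1}h$, and $l$ and $m$ may be interchanged. If
  the series diverges, then $p_n\to0$, so that $\{z_n\}$ is a Cauchy
  sequence in $\KK_h$.
\end{proof}

It remains to see that \eqref{eq:block} bounds the individual terms.

\begin{lemma}
  \label{lem:block}
  Let \eqref{eq:block} hold for some $k\geq1$ and $a>1$. Then every
  bracket $[x_n,\dots,x_m]$ of at least $2k$ consecutive terms is at
  most $a^{-1}h$, and $x_n\geq(a-a^{-1})h$ for all $n\geq1$.
\end{lemma}
\begin{proof}
  The map $S=T_{x_n}\cdots T_{x_{n+2k-1}}$ preserves the order, having
  an even number of factors. Therefore,
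  \begin{displaymath}
    [x_n,\dots,x_m]=S([x_{n+2k},\dots,x_m])\leq S(x_{n+2k}^*)
    =[x_n,\dots,x_{n+2k}]\leq a^{-1}h\,,
  \end{displaymath}
  the last step being the polar of \eqref{eq:block}. Inserting this
  bound in \eqref{eq:block} gives $rh+a^{-1}h\leq x_n+a^{-1}h$ with
  $r=a-a^{-1}$. Using the latter $j$ times, we obtain
  $jrh+a^{-1}h\leq jx_n+a^{-1}h$. Thus $rh\leq x_n+(ja)^{-1}h$ for all
  $j\geq1$, and $rh\leq x_n$ by \eqref{eq:closed}.
\end{proof}

The following is the main theorem of \cite{mol}, without three of its
hypotheses.

\begin{theorem}
  \label{thr:main}
  If $(\KK_h,\rho_h)$ is complete and \eqref{eq:block} holds for some
  $k\geq1$ and $a>1$, then $z_n=[x_1,\dots,x_n]$ converges to an
  element of $\KK_h$.
\end{theorem}
\begin{proof}
  By Lemma~\ref{lem:block}, Theorem~\ref{thr:lower} applies with
  $r_n=a-a^{-1}$.
\end{proof}

\begin{remark}[The original hypotheses]
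  \label{rem:original}
  Besides completeness and \eqref{eq:block}, it is assumed in
  \cite[Th.~3.3]{mol} that
  \begin{equation}
    \label{eq:lip}
    \rho_h(x^*,(x+th)^*)\leq C_R^2t\,,\qquad h\leq x\leq Rh,\ t>0\,,
  \end{equation}
  that $x_n+[x_{n+1},\dots,x_{n+2k-1}]\leq bh$ for some
  $b\in[a,\infty]$ with $C_{b/a}<a$, and that the distances between
  certain tails of $z_n$ and $z_{n+1}$ are eventually bounded. These
  assumptions imply $a>1$, because $C_R\geq1$. Indeed, if $C_R<1$,
  then \eqref{eq:lip} with $x=h$ and a small $t$ gives $h\leq\theta h$
  for some $\theta<1$. Iterating and using \eqref{eq:closed}, we get
  $h=\neutral=\neutral^*$, so that $\KK$ is a single point and there is
  nothing to prove. Hence Theorem~\ref{thr:main} contains
  \cite[Th.~3.3]{mol} in full.

  In fact, \eqref{eq:lip} always holds with $C_R=1$. If $x\geq h$, then
  $x+th\leq(1+t)x$, whence
  $(x+th)^*\leq x^*\leq(1+t)(x+th)^*\leq(x+th)^*+th$.
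\end{remark}

\begin{remark}[Rate of convergence]
  In the setting of Theorem~\ref{thr:main}, let $l,m\geq n>2k$. By
  Lemma~\ref{lem:block}, $(a^2-1)[x_{i+1},\dots,x_m]\leq x_i$ for
  $i\leq n-2k$, and likewise for $l$. Start from $p=1$ and apply
  Lemma~\ref{lem:step} with $\gamma=a^2-1$, followed by
  \eqref{eq:flip}, for $i=n-2k,\dots,1$. This gives
  $(1-a^{-2(n-2k)})z_l\leq z_m$. Thus, if $x_1\geq rh$, the limit $z$
  satisfies
  \begin{displaymath}
    \rho_h(z_n,z)\leq r^{-1}a^{-2(n-2k)}\,.
  \end{displaymath}
  This implies the bound $r^{-1}q^{2(n-2k)}/(1-q^2)$ of
  \cite[Cor.~3.5]{mol}, where $q=C_{b/a}/a\geq a^{-1}$.
\end{remark}

\begin{remark}
  The other convergence criteria of \cite[Sec.~3]{mol} are special
  cases of Theorem~\ref{thr:lower}. In Theorem~3.6 and
  Corollaries~3.7, 3.10 and~3.11 of that paper the terms dominate a
  fixed positive multiple of $h$, and the condition of its Theorem~3.8
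  forces $r_nr_{n+1}>1$ for all large $n$.
\end{remark}

\section{Convex sets}
\label{sec:sets}

Let $\sCo$ consist of the closed convex subsets of $\R^d$ that contain
the origin. It is ordered by inclusion, the sum $K+L$ is the closure of
the \emph{Minkowski sum}, the scaling is by dilations, and the
involution is the \emph{polarity}
\begin{displaymath}
  K^*=\{u\in\R^d:\;\langle u,x\rangle\leq1\ \text{for all}\ x\in K\}\,.
\end{displaymath}
Take for $h$ the Euclidean unit ball $B$. The identity $K^{**}=K$ is
the bipolar theorem, the second law in \eqref{eq:distr} expresses
convexity, and \eqref{eq:closed} holds since the sets are closed. The
remaining assumptions of Section~\ref{sec:semigroups} are immediate.
Here $\KK_h$ consists of the compact members of $\sCo$, and $\rho_h$ is
the \emph{Hausdorff metric} $\rho_H$, in which $\KK_h$ is complete, see
\cite[Sec.~1.8]{schn}.

\begin{theorem}
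  \label{thr:sets}
  Let $K_n\in\sCo$ and $K_n\supset rB$ for some $r>0$ and all $n\geq1$.
  Then $F_n=[K_1,\dots,K_n]$ converges to a compact set $F\in\sCo$, and
  \begin{displaymath}
    \rho_H(F_n,F)\leq r^{-1}(1+r^2)^{-n}\,.
  \end{displaymath}
  If $K_n=K$ for all $n$, then $F$ is the only solution of $F^*=F+K$ in
  $\sCo$.
\end{theorem}
\begin{proof}
  Apply Theorem~\ref{thr:lower} with $r_n=r$, and then
  Lemma~\ref{lem:equation}.
\end{proof}

This covers all three cases of \cite[Th.~4.1]{mol}, including unbounded
terms. For compact terms the convergence is known from
\cite{mol:reit}, where finer arguments give more than we claim: the
sharp exponential rate for a constant term, and convergence under the
weaker condition $\sum\sqrt{r_nr_{n+1}}=\infty$ if $K_n\supset r_nB$.

\begin{remark}
  By \cite[Th.~4.3]{mol}, the fraction with constant term $K\supset rB$
  converges if and only if one of its odd approximants lies in a
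  centred ball of radius less than one. Both statements are always
  true. The first is Theorem~\ref{thr:sets}. For the second, follow
  \cite{mol,mol:reit} and take a point $Ru\in F$ of largest norm, where
  $\|u\|=1$. Then $(R+r)u\in F+K=F^*$, so that $R(R+r)\leq1$ and $R<1$.
  It remains to recall that $F_n\to F$.
\end{remark}

\begin{remark}
  Lemma~\ref{lem:block} shows that sets satisfying \eqref{eq:block}
  with $a>1$ have interior points. In particular, this condition cannot
  be met by segments in the plane, contrary to what is stated in
  \cite[Ex.~4.8]{mol}.
\end{remark}

\section{Non-negative convex functions}
\label{sec:functions}

Let $\Cvx_0(\R^d)$ be the family of lower semicontinuous convex
functions $f:\R^d\to[0,\infty]$ with $f(0)=0$. Addition, scaling and
order are pointwise, the involution is the \emph{Legendre--Fenchel
transform} $f^*(x)=\sup_y(\langle x,y\rangle-f(y))$, see
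\cite[Sec.~12]{roc70}, and $h(x)=\frac12\|x\|^2$. The space
$(\KK_h,\rho_h)$ is complete. Indeed, a Cauchy sequence satisfies
$|f_n-f_m|\leq\varepsilon h$ for large $n$ and $m$, so it has a finite
convex pointwise limit $f\in\KK_h$, and $|f_n-f|\leq\varepsilon h$.

All assumptions of Section~\ref{sec:semigroups} hold except
\eqref{eq:homog}, since $(af)^*(x)=af^*(x/a)$. Still,
$(ah)^*=a^{-1}h$, so that \eqref{eq:first} and
Lemmas~\ref{lem:equation}, \ref{lem:step} and~\ref{lem:block} remain
valid. In place of \eqref{eq:flip} we use the formula
\begin{equation}
  \label{eq:infconv}
  (f+w^*)^*(x)=\inf_{y\in\R^d}\big(f^*(x-y)+w(y)\big)\,,
\end{equation}
which holds for $f,w\in\Cvx_0(\R^d)$ with $f\geq rh$, $r>0$. To see
this, note that the right-hand side is convex and lies between $0$ and
$r^{-1}h$. It is therefore continuous and equal to its second
transform, while its first transform is $f+w^*$ by an interchange of
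suprema.

\begin{theorem}
  \label{thr:legendre}
  Let $f_n\in\Cvx_0(\R^d)$ and $f_n\geq rh$ for some $r>0$ and all
  $n\geq1$. Then $z_n=[f_1,\dots,f_n]$ converges to some $z\in\KK_h$,
  and
  \begin{displaymath}
    \rho_h(z_n,z)\leq r^{-1}(1+r^2)^{-\lfloor n/2\rfloor}\,.
  \end{displaymath}
  If $f_n=f$ for all $n$, then $z$ is the only solution of $z^*=z+f$.
\end{theorem}
\begin{proof}
  Put $\alpha_j=1-(1+r^2)^{-j}$. We claim that $\alpha_jz_l\leq z_m$ for
  $l,m\geq2j$, which is trivial if $j=0$. For $j\geq1$, let
  $u=[f_3,\dots,f_l]$ and $v=[f_3,\dots,f_m]$. Then
  $\alpha_{j-1}u\leq v$ by induction and $r^2u\leq f_2$ by
  \eqref{eq:first}, so that $\alpha_j(f_2+u)\leq f_2+v$ by
  Lemma~\ref{lem:step}. Since also $\alpha_jf_1^*\leq f_1^*$, formula
  \eqref{eq:infconv} yields
  \begin{displaymath}
    \alpha_jz_l=\alpha_j(f_1+(f_2+u)^*)^*\leq(f_1+(f_2+v)^*)^*=z_m\,.
  \end{displaymath}
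  Adding $(1-\alpha_j)z_l\leq(1-\alpha_j)r^{-1}h$ shows that
  $\rho_h(z_l,z_m)\leq(1-\alpha_j)/r$. Completeness and
  Lemma~\ref{lem:equation} finish the proof.
\end{proof}

This contains \cite[Th.~5.1]{mol}, which requires $rh\leq f\leq Rh$
with $r^2+4r/R>4$. Together with Lemma~\ref{lem:block}, it also shows
that Theorem~\ref{thr:main} is true for the Legendre--Fenchel
transform. The A-transform of \cite{art:mil11} does satisfy
\eqref{eq:homog}, so Section~\ref{sec:convergence} applies to it
directly, with any finite self-polar function as $h$.

\end{document}
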